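\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\std{{\rm i}}
\def\lk{{\rm lk}}
\def\Int{\operatorname{Int}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}

\theoremstyle{remark}
\newtheorem*{defKappa}{Definition of $\varkappa$}
\newtheorem*{defFill}{Definition of a filling and of a marked filling}
\newtheorem*{defLambda}{Definition of $\mu$, $\nu$ and $\Lambda$}
\newtheorem*{defNu}{Definition of $\nu_v$}

\begin{document}

\title[Brunnian embeddings of $S^2\times S^1\sqcup S^3$]
{A short proof of the classification of Brunnian embeddings
$S^2\times S^1\sqcup S^3\to S^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avvakumov proved that every smooth embedding $(S^2\times S^1)\sqcup S^3\to S^6$
with standard components is isotopic to an explicit embedding $f_{k,m,n}$, where
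$m\equiv n\pmod 2$, and that the isotopy class determines exactly $k$ and the
residues of $m,n$ modulo $2k$. We give a short proof. Span the first component by
$S^2\times D^2$ and enclose the intersection with the second component in a
$4$-ball. The boundary of this ball and the second component form a link of two
$3$-spheres. General position recovers the embedding from this link and $k$. The
ambiguity modulo $2k$ comes from the equalities $[\iota,\iota]=\pm2\eta$ and
$\pi_1(SO(5))=\Z_2$. As in the original proof, Haefliger's classification of links
$S^3\sqcup S^3\to S^6$ is taken as known.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection*{Statement of the main result.}~\\
Manifolds, embeddings and isotopies are smooth. An embedding of
$S^2\times S^1\sqcup S^3$ or of $S^3\sqcup S^3$ into $S^6$ is called {\it Brunnian}
if each of its two components, taken alone, is isotopic to the standard
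embedding.\footnote{By general position, replacing $S^6$ with $\R^6$ does not change
the sets of isotopy classes.} Put
$$G:=\{(m,n)\in\Z^2 : m\equiv n \pmod 2\}.$$
At the end of this section we recall the Brunnian embeddings
$f_{k,0,0}:S^2\times S^1\sqcup S^3\to S^6$ for $k\in\Z$ and
$g_{m,n}:S^3\sqcup S^3\to S^6$ for $(m,n)\in G$. Their componentwise connected sum
is denoted by $f_{k,m,n}:=f_{k,0,0}\#g_{m,n}$.

\begin{thm}[Avvakumov \cite{Av16}]\label{main}
Every Brunnian embedding $S^2\times S^1\sqcup S^3\to S^6$ is isotopic to
$f_{k,m,n}$ for some $k\in\Z$ and $(m,n)\in G$. The embeddings $f_{k,m,n}$ and
$f_{k',m',n'}$ are isotopic exactly when $k=k'$ and $(m-m',n-n')\in 2k\Z^2$.
\end{thm}

Let $h:\pi_3(S^2)\to\Z$ be the Hopf invariant and let $\eta$ be the Hopf map, so
that $h(\eta)=1$. For a Brunnian link $A\sqcup K:S^3\sqcup S^3\to S^6$ take a
homotopy equivalence $u:S^6\setminus K\to S^2$ and put $\lambda(A,K):=h(uA)$. The
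choice of $u$ does not matter, because a self-map of $S^2$ of degree $a$ multiplies
$h$ by $a^2$. The {\it linking coefficients} of the link are
$$\lambda(A\sqcup K):=(\lambda(A,K),\lambda(K,A)).$$

\begin{thm}[Haefliger]\label{haef}
Isotopy classes of Brunnian links $S^3\sqcup S^3\to S^6$ form a group under $\#$,
and $\lambda$ is an isomorphism of this group onto $G$.
\end{thm}

See \cite[\S6]{Ha62}, \cite{Ha66} and \cite[Theorem 1.1]{MSk09}; this form of the
statement is taken from \cite[\S1.1]{Av22}.

\subsection*{Discussion of the main result.}~\\
We know two earlier proofs of Theorem \ref{main}, and both rely on
Theorem \ref{haef}. The original one \cite{Av16} has two dozen lemmas. It moves the
$3$-sphere into a hemisphere, and then moves an isotopy there as well. This takes a
relative version of Theorem \ref{haef}, the Whitney trick, and the theorem that
concordance implies isotopy. The second one is contained in the classification of
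links of two arbitrary closed connected orientable $3$-manifolds \cite{Av22}. It
puts embeddings into a standard form and computes the obstruction to doing the same
with isotopies.

The proof below has four lemmas and never modifies an isotopy of links. Instead we
observe that the first component is the sum of a $3$-sphere and the boundary of a
thickened $2$-sphere. In a simply connected $6$-manifold, this thickened $2$-sphere
is determined by its homology class. Besides Theorem \ref{haef} we use only textbook
differential topology \cite{Hi} and homotopy theory \cite{Wh}. We also do not need
the values of $\mu$ and $\nu$ on $f_{k,0,0}$.

Several ideas are borrowed. The invariants $\varkappa,\mu,\nu$ are essentially those
of \cite{Av16}. So are the passage to a link of spheres by surgery, the finger move
in Lemma \ref{mu}(II), and the use of $\pi_3$ of the complement together with
Haefliger's parity condition in Lemma \ref{nu}. Sums of a thin torus with a linked
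sphere were used by M.~Skopenkov to study knotted tori \cite[\S3]{MSk15}. Lemma
\ref{mu}(I) is a case of Pontryagin's classification of maps from $3$-complexes to
$S^2$ \cite{Po41}, and its proof by Whitehead products is classical. The last step
of Lemma \ref{nu} is Dirac's belt trick. Our contribution is the use of marked
fillings, and the reconstruction of an embedding from a marked filling by general
position (Lemma \ref{inj}).

\subsection*{Embedded connected sum.}~\\
An embedding and its image are denoted by the same letter. Given two components $M$
and $N$ of an embedded closed oriented $3$-manifold in $S^6$, we form $M\#N$ along a
tube $D^3\times I$ that respects orientations and meets the manifold only at its
ends. The isotopy class of the result does not depend on the tube
(cf.\ \cite[\S1.5]{Av22}). Indeed, a tube is given by an arc with a normal
$3$-frame. The arc is unique up to isotopy by general position, and the frame is
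unique up to homotopy since $SO(5)/SO(2)$ is simply connected. In a componentwise
sum $f\#g$ the embeddings $f$ and $g$ are first placed in disjoint balls.

The sign $\natural$ stands for the boundary connected sum of $4$-manifolds along a
band $D^3\times I$. As usual, $W\natural D^4$ is identified with $W$, and hence
$\partial W\#S^3$ with $\partial W$, by shrinking the band and the ball into a small
neighborhood of the place of attachment.

\subsection*{Definition of standard embeddings.}~\\
Write points of $S^6\subset\R^3\times\C\times\C$ as $(x,y,z)$, and regard $D^2$ as
the unit disk in $\C$. Put $V:=S^2\times D^2$ and define
$$v_0:V\to S^6\quad\text{by}\quad v_0(x,y):=\bigl(x\sqrt{2-|y|^2},\,y,\,0\bigr)/\sqrt2.$$
The image of $v_0$ is $\{|x|\ge|y|,\ z=0\}$. It has codimension zero in the sphere
$\{z=0\}$, so its normal bundle is trivial. The {\it standard embedding} of
$S^2\times S^1$ is $\std:=v_0|_{\partial V}$. The {\it standard embedding} of $S^3$
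is the inclusion of an equatorial sphere. By the disk theorem, any embedding of
$S^3$ that extends to an embedding of $D^4$ is isotopic to it.

\subsection*{Construction of the embeddings $f_{k,0,0}$ and $g_{m,n}$.}~\\
We follow \cite{Av16}. For $0\le\epsilon\le\frac1{10}$ define
$$Z_\epsilon:S^3\to S^6\quad\text{by}\quad
Z_\epsilon(w):=\bigl((\epsilon,0,0),\sqrt{1-\epsilon^2}\,w\bigr),\qquad w\in S^3\subset\C\times\C.$$
The first component of $f_{k,0,0}$ is $\std$. For $k\neq0$ the second one is the
connected sum of the spheres $Z_{j/(10|k|)}$, $j=1,\dots,|k|$, each precomposed with
a reflection if $k<0$. For $k=0$ it is a standard sphere in a ball missing $\std$.
The spheres $Z_\epsilon$ bound the pairwise disjoint $4$-disks
$\{x_1=\epsilon,\ x_2\ge0,\ x_3=0\}$, so $f_{k,0,0}$ is Brunnian.

The Zeeman link $\tau(\eta)$ consists of the graph of $\eta$ and the zero section in
a standard tubular neighborhood $S^3\times\R^3\subset S^6$. Its linking coefficients
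are $(1,1)$.\footnote{The first is $h(\eta)$. Fiberwise translation turns the link
into the zero section and the graph of $w\mapsto-\eta(w)$, so the second is
$(-1)^2h(\eta)$.} The Whitehead link $\omega$ has linking coefficients $(0,2)$
\cite{Atl}. Thus $g_{m,n}:=m\tau(\eta)\#\frac{n-m}2\omega$ is the Brunnian link with
$\lambda(g_{m,n})=(m,n)$.

\section{Plan of the proof of the main result.}

Here we define the invariants and derive Theorem \ref{main} from Lemmas
\ref{sum}--\ref{nu}. These are proved, in order, in Sections 3--6. Throughout,
$f=T\sqcup K$ is a Brunnian embedding with components $T:S^2\times S^1\to S^6$ and
$K:S^3\to S^6$, and $C:=S^6\setminus T$.

\begin{defKappa}
Let $\varkappa(f):=\lk(T(S^2\times1),K)$. This is an isotopy invariant. The sphere
$\std(S^2\times1)$ bounds the disk $\{|x|\le y\in\R,\ z=0\}$, which meets each
$Z_\epsilon$ once and transversally. Fix the sign of $\lk$ so that
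$\varkappa(\std\sqcup Z_0)=1$. Then $\varkappa(f_{k,0,0})=k$.
\end{defKappa}

Fix a point $p\in S^2$ and put
$$\Delta:=p\times D^2,\qquad U:=V\setminus(\partial V\cup\Delta)\cong\R^4.$$

\begin{defFill}
A {\it filling} of $T$ is an embedding $v:V\to S^6$ with trivial normal bundle such
that $v|_{\partial V}=T$. A {\it marked filling} of $f$ is a pair $(v,B)$, where $v$
is a filling of $T$ and $B\subset U$ is a $4$-ball with $v^{-1}(K)\subset\Int B$.
The ball comes with an orientation-preserving parametrization by $D^4$.
\end{defFill}

Fillings exist, because $T$ is ambient isotopic to $\std$. If $v(\Delta)$ misses
$K$, then $v^{-1}(K)$ is a compact subset of $U\cong\R^4$, so $v$ can be marked.
Since $2+3<6$, {\it every filling can be marked after a small ambient isotopy fixed
on $T$}.

\begin{defLambda}
The {\it link} of a marked filling $(v,B)$ is $A\sqcup K$, where
$A:=v|_{\partial B}$. It is Brunnian, because $A$ bounds the disk $v(B)$. Put
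$$\mu(v,B):=\lambda(A,K),\qquad\nu(v,B):=\lambda(K,A).$$
Let $\Lambda(f)$ be the set of the pairs $(\mu,\nu)$ of all marked fillings of $f$.
\end{defLambda}

The set $\Lambda(f)$ is non-empty, and it lies in $G$ by Theorem \ref{haef}. It is
an isotopy invariant, since ambient isotopies carry marked fillings along.

\begin{defNu}
Frame a filling $v$. The Pontryagin--Thom construction for the framed submanifold
$v(\Int V)$ of $C$ gives a map $P_v:C\to S^2$. The space $C$ is simply connected by
general position. Define a homomorphism
$$\nu_v:\pi_3(C)\to\Z\quad\text{by}\quad\nu_v[\gamma]:=h(P_v\gamma).$$
Since $H^1(V)=0$, the framing is unique up to homotopy and reflection. So $\nu_v$
depends only on $v$. An ambient isotopy fixed on $T$ changes $P_v$ by a homotopy,
and therefore {\it does not change} $\nu_v$.
\end{defNu}

For every marked filling we have
\begin{equation}\label{eqnu}
\nu(v,B)=\nu_v[K].
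\end{equation}
Indeed, the Pontryagin--Thom map $S^6\setminus A\to S^2$ of the framed disk $v(B)$
has degree $\pm1$ on a meridian of $A$, so it is a homotopy equivalence. Perturb $K$
to be transverse to $v$. Then both sides of \eqref{eqnu} are the Hopf invariant of
the framed $1$-manifold $K^{-1}(v(B))=K^{-1}(v(V))$.

\begin{lem}\label{sum}
For every Brunnian link $g$ we have $\varkappa(f\#g)=\varkappa(f)$ and
$\Lambda(f)+\lambda(g)\subset\Lambda(f\#g)$.
\end{lem}

\begin{lem}\label{inj}
Brunnian embeddings $f$ and $f'$ with $\varkappa(f)=\varkappa(f')$ and
$\Lambda(f)\cap\Lambda(f')\ne\emptyset$ are isotopic.
\end{lem}

\begin{lem}\label{mu}
Let $k=\varkappa(f)$.
\begin{itemize}
\item[(I)] The values of $\mu$ on any two marked fillings of $f$ differ by a
multiple of $2k$.
\item[(II)] If $(m,n)\in\Lambda(f)$, then $(m+2kc,n)\in\Lambda(f)$ for all $c\in\Z$.
\end{itemize}
\end{lem}

\begin{lem}\label{nu}
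Let $k=\varkappa(f)$. The set of values of $\nu$ on marked fillings of $f$ is a
coset of $2k\Z$ in $\Z$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} modulo Lemmas \ref{sum}--\ref{nu}]
By Lemmas \ref{mu} and \ref{nu}, the set $\Lambda(f)$ is a coset of
$2\varkappa(f)\Z^2$ in $G$. By Lemma \ref{inj}, two Brunnian embeddings are isotopic
if and only if they have the same $\varkappa$ and the same $\Lambda$.
By Lemma \ref{sum},
$$\varkappa(f_{k,m,n})=k\quad\text{and}\quad\Lambda(f_{k,m,n})=\Lambda(f_{k,0,0})+(m,n).$$
As $(m,n)$ runs through $G$, the right-hand side runs through all cosets of $2k\Z^2$
in $G$. The pairs $(m,n)$ and $(m',n')$ give the same coset exactly when their
difference lies in $2k\Z^2$.
\end{proof}

\section{Proof of Lemma \ref{sum} (that the invariants are additive).}

Take a marked filling $(v,B)$ of $f$, with link $A\sqcup K$. Write $g=A'\sqcup K'$,
and let $D$ be a $4$-disk bounded by $A'$. Move $D\cup K'$ into a small $6$-ball
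missing $v(V)\cup K$. Let $D'\subset\Int D$ be a slightly smaller concentric disk
whose interior contains $D\cap K'$. Then $\partial D'\sqcup K'$ is isotopic to $g$.

Join $v(V)$ to $D$ by a band attached away from $v(\Delta\cup S^2\times1)$. Join $K$
to $K'$ by a tube attached away from $v(V)\cup D$. Since $1+4<6$, we may take the
band and the tube disjoint, and meeting $v(V)\cup K\cup D\cup K'$ only at their
ends. This produces $f\#g$ together with a filling $v':=v\natural D$ of its first
component. The sphere $K'$ lies in a ball missing $T(S^2\times1)$, so $\varkappa$ is
unchanged.

Let $B'$ be a boundary connected sum of $B$ and $(v')^{-1}(D')$ inside $U$. Then
$(v',B')$ is a marked filling of $f\#g$. Its link is
$(A\#\partial D')\sqcup(K\#K')$, that is, $(A\sqcup K)\#g$. It remains to recall
that $\lambda$ is a homomorphism. \qed

\section{Proof of Lemma \ref{inj} (that the invariants are complete).}

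\begin{clm}\label{thick}
Let $X\subset S^6$ be open and simply connected. Let $w,w':V\to X$ be embeddings
with trivial normal bundles such that $w(S^2\times0)$ and $w'(S^2\times0)$ are
homologous in $X$. Then $w$ and $w'$ are isotopic in $X$.
\end{clm}

\begin{proof}
Extend $w$ and $w'$ to orientation-preserving embeddings $S^2\times D^4\to X$. Their
restrictions to $S^2\times0$ are homotopic by the Hurewicz theorem, and hence
isotopic by general position ($6\ge2\cdot2+2$). By the uniqueness of tubular
neighborhoods, after an isotopy the two extensions differ by a map $S^2\to SO(4)$.
This map is null-homotopic, because $\pi_2(SO(4))=0$.
\end{proof}

\begin{clm}\label{split}
Let $(v,B)$ be a marked filling of $f$, with link $A\sqcup K$. Then there is an
embedding $w:V\to S^6\setminus(A\cup K)$ with trivial normal bundle such that
\begin{itemize}
\item $f$ is isotopic to $(w|_{\partial V}\#A)\sqcup K$;
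\item $\lk(w(S^2\times0),A)=0$ and $\lk(w(S^2\times0),K)=\varkappa(f)$.
\end{itemize}
\end{clm}

\begin{proof}
The projection of $B$ to $D^2$ is a compact subset of $\Int D^2$. Take a round disk
in $\Int D^2$ missing it. Let $e:V\to\Int V\setminus B$ be the product of the
identity of $S^2$ and the homothety of $D^2$ onto this disk. Put $w:=ve$.

The sphere $w(S^2\times0)$ misses the disk $v(B)$, so its linking number with $A$ is
zero. Removing a $4$-ball does not change $H_2$, so $e(S^2\times0)$ is homologous to
$S^2\times1$ in $V\setminus\Int B$. This gives the second linking number.

Join $e(V)$ to $B$ by a band in $\Int V$. Stretching $e(V)$ along the band and over
$B$, we get a diffeomorphism $\theta$ of $V$, equal to the identity near
$\partial V$, such that
$$\theta e(V)=e(V)\natural B\quad\text{and}\quad
v\theta e|_{\partial V}=w|_{\partial V}\#A.$$
Let $e_t$ be the isotopy from $e_0=e$ to $e_1={\rm id}_V$ that is linear in the
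factor $D^2$. Then $e_t(\partial V)$ misses $\Int e(V)$ for all $t$. Hence
$\theta e_t(\partial V)$ misses
$$\theta(\Int e(V))\supset\Int B\supset v^{-1}(K).$$
So $v\theta e_t|_{\partial V}$ is an isotopy from $w|_{\partial V}\#A$ to $T$ in the
complement of $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inj}]
Choose marked fillings of $f$ and $f'$ with the same pair $(\mu,\nu)$. Their links
are isotopic by Theorem \ref{haef}. After an ambient isotopy of $f'$ and its marked
filling, both have the same link $A\sqcup K$. Let $w$ and $w'$ be given by
Claim \ref{split}.

The space $X:=S^6\setminus(A\cup K)$ is simply connected by general position. By
Alexander duality, a class in $H_2(X)$ is determined by its linking numbers with $A$
and $K$. So $w$ and $w'$ are isotopic in $X$ by Claim \ref{thick}. Therefore
$w|_{\partial V}\sqcup A\sqcup K$ is isotopic to $w'|_{\partial V}\sqcup A\sqcup K$.
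Summing the first two components, we see that $f$ is isotopic to $f'$.
\end{proof}

\section{Proof of Lemma \ref{mu} (the indeterminacy of $\mu$).}

Let $(v,B)$ and $(v',B')$ be marked fillings of $f$. Let $d$ be the linking number
of the $2$-cycle $v(\Delta)-v'(\Delta)$ with $K$. We show that
\begin{equation}\label{eqmu}
\mu(v,B)-\mu(v',B')=\pm2kd,
\end{equation}
where the sign depends only on orientation conventions. This implies (I).

Glue two copies of $V$ along the boundary to get $S^2\times\Sigma$, where
$\Sigma=D^2\cup(-D^2)$ is a $2$-sphere. The fillings combine into a map
$F:=v\cup v':S^2\times\Sigma\to S^6$, and $F^{-1}(K)\subset\Int B\sqcup\Int B'$. Let
$u:S^6\setminus K\to S^2$ be the homotopy equivalence whose degree on each $2$-cycle
is the linking number of that cycle with $K$. Then $uF$ has degrees $k$ and $d$ on
the spheres $S^2\times1$ and $p\times\Sigma$.

The complement of these two spheres is an open $4$-cell containing $B$ and $B'$. Its
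attaching map is, by definition, the Whitehead product of the two spheres. So $uF$
gives a map to $S^2$ from a $4$-ball with two holes, and this map represents
\begin{itemize}
\item on the outer sphere, the class $\pm[k\iota,d\iota]=\pm kd[\iota,\iota]$, where
$\iota$ is the class of the identity of $S^2$;
\item on the inner spheres, classes with Hopf invariants $\mu(v,B)$ and
$-\mu(v',B')$, because the second copy of $V$ has the reversed orientation.
\end{itemize}
The outer class is the sum of the inner ones, and $h[\iota,\iota]=\pm2$. This proves
\eqref{eqmu}.

To prove (II), start with any $(v,B)$ and any integer $d$. Take $|d|$ small disjoint
$3$-disks normal to $K$ and missing $T\cup v(\Delta)$. Tube the interior of
$v(\Delta)$ to their boundary spheres along arcs that otherwise miss
$T\cup K\cup v(\Delta)$ and the $3$-disks. The new $2$-disk misses $K$. It is
obtained from $v(\Delta)$ by pushing along the arcs and across the $3$-disks, hence
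by an ambient isotopy $\psi_t$ supported in $C$. So the filling $v':=\psi_1v$ can be
marked by some ball $B'$. With a suitable orientation of the small spheres, the
cycle $v(\Delta)-v'(\Delta)$ has linking number $d$ with $K$. By \eqref{eqmu}, $\mu$
changes by $\pm2kd$. By \eqref{eqnu} and the equality $\nu_{v'}=\nu_v$, the value of
$\nu$ does not change. \qed

\section{Proof of Lemma \ref{nu} (the indeterminacy of $\nu$).}

We may assume that $T=\std$. Put $Z:=Z_0=\{x=0\}$. Every filling can be marked
without changing $\nu_v$. So by \eqref{eqnu} we have to find the set of the numbers
$\nu_v[K]$ over all fillings $v$ of $\std$. The three steps below show that this set
is $r+2k\Z$.

\smallskip
{\it Step 1. There is an integer $r$ such that $\nu_v[K]=k\,\nu_v[Z]+r$ for all
$v$.} Let $s\subset C$ be a meridian $2$-sphere of $T$. By Alexander duality, $s$
generates $H_2(C)\cong\Z$, and the linking number with $T(S^2\times1)$ is an
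isomorphism $H_3(C)\to\Z$. So the pair $(C,s)$ is $2$-connected, and the relative
Hurewicz theorem gives $\pi_3(C,s)\cong H_3(C,s)\cong H_3(C)$. Hence the sequence
$$\pi_3(s)\to\pi_3(C)\to H_3(C)$$
is exact. The class $[K]-k[Z]$ vanishes in $H_3(C)$, so it equals $r[s\eta]$ for
some integer $r$. A small meridian meets $v(V)$ once and transversally. Thus $P_v$
has degree $\pm1$ on $s$, and $\nu_v[s\eta]=1$.

\smallskip
{\it Step 2. The number $\nu_v[Z]$ is even for all $v$.} After a perturbation of
$v$, we get marked fillings $(v,B)$ and $(v_0,B_0)$ of the Brunnian embedding
$\std\sqcup Z$. For these,
$$\nu_v[Z]=\nu(v,B)\overset{(a)}\equiv\mu(v,B)\overset{(b)}\equiv\mu(v_0,B_0)
\overset{(a)}\equiv\nu(v_0,B_0)\overset{(c)}=0\pmod2.$$
Here (a) is the parity condition of Theorem \ref{haef}, (b) is Lemma \ref{mu}(I),
and (c) holds because $v_0(V)$ misses $Z$.

\smallskip
{\it Step 3. Every even number equals $\nu_v[Z]$ for some $v$.} Fix $j\in\Z$. For
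$\frac12\le|y|\le1$ define a rotation $R_y$ of $\R^3\times\C$ by
$$R_y(x,z):=\bigl(x,(y/|y|)^{2j}z\bigr).$$
Since $\pi_1(SO(5))=\Z_2$, the map $y\mapsto R_y$ extends to a smooth map
$D^2\to SO(5)$. Let $\phi$ be the diffeomorphism of $S^6$ that keeps $y$ and applies
$R_y$ to $(x,z)$. It is the identity on $W:=\{|x|\le|y|,\ z=0\}$, because
$|y|\ge1/\sqrt2$ there. As $W\supset T$, the embedding $v:=\phi^{-1}v_0$ is a
filling of $T$.

Let $P:C\to S^2\subset\R\times\C$ be the normalization of the map
$(x,y,z)\mapsto(|x|^2-|y|^2,z)$. The points $(1,0)$ and $(-1,0)$ are regular values
of $P$, with preimages $v_0(\Int V)$ and $W\setminus T$. So the $P\phi$-preimage of
$(1,0)$ is $v(\Int V)$, and $\nu_v[Z]=h(P\phi Z)$.

We compute this Hopf invariant at the other value $(-1,0)$. Its $P\phi$-preimage is
$W\setminus T$, which meets $Z$ in the unknotted circle $\{x=z=0\}$. Near this
circle $P\phi(0,y,z)$ is the normalization of $(-|y|^2,(y/|y|)^{2j}z)$. So the
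framing of the circle makes $2j$ turns relative to the constant framing of the
$z$-plane, which has Hopf invariant zero. Hence $\nu_v[Z]=\pm2j$, with a sign
independent of $j$. \qed

\end{document}
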